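# A standard basis theorem for skew Specht modules over arbitrary quiver Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ariki, Park and Speyer proved that their Specht modules in type $C_\infty$ have bases indexed by standard tableaux, and conjectured the same in type $C^{(1)}_\ell$. We prove the basis theorem for every quiver Hecke algebra, over every commutative ring, and for every skew shape. The only hypothesis is that the rank-one modules attached to intervals of diagonals exist. We also obtain restriction filtrations and duality in this generality. In type $C^{(1)}_\ell$ we compute the Garnir elements and prove both parts of the Ariki–Park–Speyer conjecture, with an overall normalising sign supplied.

## 1. Introduction

### Previous results

Kleshchev, Mathas and Ram [KMR] presented the graded Specht modules of types $A_\infty$ and $A^{(1)}_{e-1}$ by Garnir relations and proved the standard basis theorem. Muth [Mu] extended this to skew shapes and constructed restriction filtrations.

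Ariki, Park and Speyer [APS] defined Specht modules for multipartitions in types $C_\infty$ and $C^{(1)}_\ell$. They proved the basis theorem in type $C_\infty$. Their Conjecture 5.3 asserts the basis theorem, and a formula for the Garnir elements, in type $C^{(1)}_\ell$.

Evseev and Mathas [EM] later proved that the cyclotomic algebras of affine types $A$ and $C$ are cellular; see also [MT]. Their cell modules have standard bases, branching rules and a duality, but are defined by cellular bases rather than by Garnir relations. Forsberg Conde and Hudak [FH] report that a paper of Mathas, in preparation, will confirm the conjectured Garnir relations in type $C^{(1)}_\ell$. We have not seen that paper.

All these results on Specht modules concern types $A$ and $C$. We remove the restriction on the type.

### Setting

Let $k$ be a commutative ring and $I$ a finite set of *colours*. Infinite-rank types are covered, since each module below involves finitely many colours. Fix **arbitrary** polynomials $Q_{ij}\in k[u,v]$ with $Q_{ii}=0$ and $Q_{ij}(u,v)=Q_{ji}(v,u)$. Put
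$$\overline Q_{ij}(u,v,u')=\frac{Q_{ij}(u,v)-Q_{ij}(u',v)}{u-u'}.$$

The quiver Hecke algebra $R_n$ has generators $1_\nu$ ($\nu\in I^n$), $x_1,\dots,x_n$ and $\psi_1,\dots,\psi_{n-1}$. The $1_\nu$ are orthogonal idempotents with sum $1$. The $x_r$ commute with each other and with the $1_\nu$. The element $\psi_r$ commutes with $x_s$ for $s\ne r,r+1$ and with $\psi_s$ for $|r-s|>1$. The remaining relations are $\psi_r1_\nu=1_{s_r\nu}\psi_r$ and
$$
\begin{aligned}
(x_{r+1}\psi_r-\psi_rx_r)1_\nu&=(\psi_rx_{r+1}-x_r\psi_r)1_\nu=\delta_{\nu_r,\nu_{r+1}}1_\nu,\\
\psi_r^21_\nu&=Q_{\nu_r\nu_{r+1}}(x_r,x_{r+1})1_\nu,\\
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)1_\nu&=\delta_{\nu_r,\nu_{r+2}}\overline Q_{\nu_r\nu_{r+1}}(x_r,x_{r+1},x_{r+2})1_\nu .
\end{aligned}
$$

A *skew diagram* is a finite set $D\subset\mathbb Z^2$ that is convex for the product order. The node $(r,s)$ lies in row $r$ and on *diagonal* $s-r$, and rows are numbered downwards. Let $n=|D|$, and let $J$ be the set of diagonals of $D$.

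**Definition.** A labelling $(i_a,\xi_a)\in I\times k$, for $a\in J$, is *admissible* if:

1. $i_a\ne i_{a+1}$ and $Q_{i_ai_{a+1}}(\xi_a,\xi_{a+1})=0$ whenever $a,a+1\in J$;
2. $\overline Q_{i_{a-1}i_a}(\xi_{a-1},\xi_a,\xi_{a+1})=0$ whenever $a-1,a,a+1\in J$ and $i_{a-1}=i_{a+1}$.

Then each interval $[a,b]\subseteq J$ gives a rank-one module $L[a,b]$. On it, $1_{(i_a,\dots,i_b)}$ acts as $1$, the $x_r$ act as $\xi_a,\dots,\xi_b$, and the $\psi_r$ act as $0$. For $k\neq0$, the relations show that admissibility is also necessary for these modules to exist. So the hypothesis cannot be weakened even for a single row.

Section 3 defines the Specht module $S^D$, with generator $\bar m$, by the construction of [APS]. Let $T_0$ be the tableau that numbers $D$ along successive rows. For a tableau $T=w^TT_0$, let $\psi_T$ be the product of the $\psi_r$ along a reduced expression for $w^T$. Let $\mathbf d(T)\in J^n$ list the diagonals of the entries $1,\dots,n$.

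A vector $v$ has *weight* $\mathbf a\in J^n$ if $1_{(i_{a_1},\dots,i_{a_n})}v=v$ and $x_rv=\xi_{a_r}v$ for all $r$. The labelling is *regular* if
$$\Delta=\prod_{a<b,\ i_a=i_b}(\xi_b-\xi_a)$$
is a non-zero-divisor.

### Results

**Theorem A.** *Let $D$ be any admissibly labelled skew diagram.*

**(a)** *For any choice of reduced expressions, $\{\psi_T\bar m:T\in\operatorname{Std}(D)\}$ is a $k$-basis of $S^D$. The formation of $S^D$ commutes with base change.*

**(b)** *The restriction of $S^D$ to $R_p\otimes R_{n-p}$ has a filtration with factors $S^E\otimes S^{D\setminus E}$, one for each lower order ideal $E\subseteq D$ of size $p$.*

**(c)** *Let $D'$ be the transpose of $D$, with diagonal $a$ labelled by $(i_{-a},\xi_{-a})$. Then $\operatorname{Hom}_k(S^D,k)\cong S^{D'}$, where $R_n$ acts on the dual through the anti-involution fixing the generators.*

**(d)** *Suppose that $k$ is a domain with fraction field $K$ and that the labelling is regular. Let $X$ be a $k$-torsion-free $R_n$-module generated by a vector of weight $\mathbf d(T_0)$. If $K\otimes X$ has a basis with one vector of weight $\mathbf d(T)$ for each $T\in\operatorname{Std}(D)$, then $X\cong S^D$.*

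Consider the usual graded algebra of a symmetrisable Cartan matrix $(a_{ij})$, and take all $\xi_a=0$. Here $Q_{ij}(u,0)$ is a unit times $u^{-a_{ij}}$ for $i\ne j$. So admissibility says that **the colours form a walk in the Dynkin diagram that contains $i,j,i$ only when $a_{ij}\le-2$**. In this case $S^D$ is graded, and (b) and (c) hold up to grading shifts. Examples include:

- types $A$ and $C$, with arbitrary parameters;
- the alternating walk in every rank-two type with $a_{12},a_{21}\le-2$;
- every non-backtracking walk, periodic or not, in every Dynkin diagram.

Multipartitions are included. Place the components from north-east to south-west, with gaps between their sets of diagonals, and label each component separately.

Now take type $C^{(1)}_\ell$, with $\ell\ge2$, $I=\{0,\dots,\ell\}$ and $e=2\ell$. Let $\bar a\in I$ be the element congruent to $\pm a$ modulo $e$. As in [APS], put
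$$Q_{01}=u+v^2,\qquad Q_{j,j+1}=u+v\quad(0<j<\ell-1),\qquad Q_{\ell-1,\ell}=u^2+v,$$
and $Q_{ij}=1$ for $|i-j|>1$. Given a multicharge $\kappa$, label the node $(r,s)$ of the $t$-th component by $(\overline{\kappa_t+s-r},0)$. The brick notation in the next theorem is that of [APS, §5] and is recalled in Section 7.

**Theorem B.** *In type $C^{(1)}_\ell$, the Specht module $S^\lambda$ of [APS] has the homogeneous basis $\{\psi_T\bar m:T\in\operatorname{Std}(\lambda)\}$, and*
$$\operatorname{ch}_qS^\lambda=\sum_{T\in\operatorname{Std}(\lambda)}q^{\deg T}\operatorname{res}T .$$
*Its $i$-restriction is filtered by the modules $q^{d_A(\lambda)}S^{\lambda\setminus A}$, for the removable $i$-nodes $A$.*

*For any skew shape, if the belt of a Garnir node $A$ has $\alpha$ bricks in its upper row and $\beta$ in its lower row, then*
$$g_A=(-1)^{\ell\alpha\beta}\sum_u\tau_u\psi_{T^A}m,$$
*where $u$ runs over the minimal left coset representatives of $\mathfrak S_\alpha\times\mathfrak S_\beta$ in $\mathfrak S_{\alpha+\beta}$.*

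Here $\deg T$ and $d_A(\lambda)$ are the statistics of [APS, §1]. Theorem B proves [APS, Conjecture 5.3]. The overall sign is missing from the printed conjecture. It is forced by the normalisation of $g_A$ and does not change the relation $g_A=0$.

To our knowledge, Theorem A is new beyond the type $A$ and $C$ cases listed above, and in particular for skew shapes in type $C$. We claim no priority over Mathas's announcement for the type $C$ Garnir relations of multipartitions.

### Method

Deforming to a seminormal representation is the idea of Hu–Mathas [HM] and Evseev–Mathas [EM], who construct deformations explicitly in types $A$ and $C$. The new ingredient is Proposition 6: *every* admissible labelling is a specialisation of a regular one. We prove this by a dimension count on the space of all polynomials $Q_{ij}$ and all labellings.

## 2. Preliminaries

Write $|w|$ for Coxeter length, and put $|T|=|w^T|$. An *inversion* of $T$ is a pair of nodes ordered differently by $T$ and $T_0$. We use three elementary facts.

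**(T1)** Nodes whose diagonals differ by at most $1$ are comparable. Of two incomparable nodes, the one in the higher row has the larger diagonal. By convexity, covering relations in $D$ join adjacent nodes.

Hence, if $T$ is standard and $\mathbf d(T)=(d_1,\dots,d_n)$, then either $|d_r-d_{r+1}|\ge2$ and $s_rT$ is standard, or $|d_r-d_{r+1}|=1$ and $s_rT$ is not standard. Two nodes on one diagonal have at least two nodes strictly between them, so $d_r,d_{r+1},d_{r+2}$ are distinct.

**(T2)** The nodes on diagonals $a$ and $a+1$ form a chain. So a standard tableau $T$ is determined by $\mathbf d(T)$, and the subword of $\mathbf d(T)$ in the letters $a,a+1$ is the same for all standard $T$.

**(T3)** We have $w^T=uw^{T'}$ with $|T|=|u|+|T'|$ if and only if every inversion of $T'$ is an inversion of $T$. A tableau is standard if and only if all its inversions are incomparable pairs.

Call $\mathbf a\in J^n$ *standard* if it equals $\mathbf d(T)$ for a standard tableau $T$.

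Rouquier's basis theorem [R, Theorem 3.7] states that, for any $k$ and $Q$ as above, the elements $\psi_wx_1^{t_1}\cdots x_n^{t_n}1_\nu$ form a $k$-basis of $R_n$. Let $F_j\subseteq R_n$ be the span of the monomials with at most $j$ factors $\psi_r$. The relations give the following.

- Two reduced expressions for $w$ give products that agree modulo $F_{|w|-3}$.
- A non-reduced product of $j$ factors $\psi_r$ lies in $F_{j-1}$.
- We have $x_r\psi_w\equiv\psi_wx_{w^{-1}(r)}$ modulo $F_{|w|-1}$.

Let $M^D$ be the induction product of the modules $L[a,b]$ of the rows of $D$, taken from top to bottom. It is generated by a vector $m$ subject to these relations: $m$ has weight $\mathbf d(T_0)$, and $\psi_rm=0$ when $r,r+1$ share a row of $T_0$.

The module $M^D$ has basis $m_T=\psi_Tm$, with $T$ row-standard. The space $F_jm$ is spanned by the $m_T$ with $|T|\le j$. If $wT_0$ is not row-standard, then $\psi_wm\in F_{|w|-1}m$. The vector $m_T$ is fixed by the idempotent of its colour sequence, and has weight $\mathbf d(T)$ modulo shorter terms.

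**Lemma 1.** *Suppose that the labelling is regular. Let $X$ be a module with a basis $b_1,\dots,b_s$ such that $b_j$ has weight $\mathbf a^j$ modulo the span of the earlier basis vectors. Then every vector of weight $\mathbf a\notin\{\mathbf a^1,\dots,\mathbf a^s\}$ is zero.*

*Proof.* Otherwise let $\gamma b_j$ be the last nonzero term of such a vector. Applying the idempotents shows that $\mathbf a$ and $\mathbf a^j$ have the same colours. Choose $r$ with $a_r\ne a^j_r$. Applying $x_r$ gives $(\xi_{a_r}-\xi_{a^j_r})\gamma=0$, contrary to regularity. ∎

## 3. Garnir vectors and Specht modules

A node $A=(r,s)\in D$ is a *Garnir node* if $(r+1,s)\in D$. Its *belt* consists of the nodes $(r,s')\in D$ with $s'\ge s$ and the nodes $(r+1,s')\in D$ with $s'\le s$. The upper row of the belt has diagonals $[b,c]$ and the lower row has diagonals $[a,b-1]$, for some $a<b\le c$.

The belt has consecutive entries in $T_0$. The Garnir tableau $G_A$ is obtained by rearranging these entries so that they increase first along the lower row and then along the upper row.

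Put $n_1=c-b+1$, $n_2=b-a$ and
$$Y=L[b,c]\circ L[a,b-1].$$
This module has basis $\psi_wm$, where $w$ runs over the set $\mathcal D$ of minimal left coset representatives of $\mathfrak S_{n_1}\times\mathfrak S_{n_2}$. Let $w_0$ be the longest element of $\mathcal D$, which exchanges the two blocks. Let $t:Y\to k$ be the coefficient of $\psi_{w_0}m$.

The next lemma uses the comparison of induction and coinduction in [LV, Theorem 2.2]. We include a proof because we need it over a ring.

**Lemma 2.** *There is a unique $g\in Y$ with $t(g)=1$ and $\psi_rg=0$ for all $r$. It has weight $(a,a+1,\dots,c)$.*

*Proof.* Put $R=R_{n_1+n_2}$, and let $\chi:R\to k$ be the character of $L[a,c]$. Let $H\cong R_{n_2}\otimes R_{n_1}$ be the subalgebra generated by all generators except $\psi_{n_2}$. By Section 2:

> (∗) If $h$ is a product of at most $|w_0|$ factors $\psi_r$, then $t(hm)=1$ when the word is a reduced expression for $w_0$, and $t(hm)=0$ otherwise.

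We claim that $t(hy)=\chi(h)t(y)$ for $h\in H$ and $y\in Y$. For $h=1_\nu$ or $h=x_r$, this follows from triangularity. Now let $r\ne n_2$. The only left descent of $w_0$ is $s_{n_2}$, so (∗) gives $t(\psi_r\psi_wm)=0$ for $w\in\mathcal D\setminus\{w_0\}$. Also $s_rw_0=w_0s_{r'}$ for some $r'\ne n_1$, and this element has length $|w_0|+1$. Hence
$$\psi_r\psi_{w_0}m\equiv\psi_{w_0}\psi_{r'}m=0\pmod{F_{|w_0|-2}m}.$$
This proves the claim.

We therefore have an $R$-homomorphism
$$\Phi:Y\to\operatorname{Hom}_H(R,k_\chi),\qquad \Phi(y)(h)=t(hy).$$
The elements $w^\vee=w_0w^{-1}$, for $w\in\mathcal D$, are the minimal right coset representatives of $\mathfrak S_{n_2}\times\mathfrak S_{n_1}$, and $|w^\vee|=|w_0|-|w|$. So the $\psi_{w^\vee}$ form a basis of $R$ as a left $H$-module.

The matrix of $\Phi$ is $B_{w,w'}=t(\psi_{w^\vee}\psi_{w'}m)$. By (∗), this equals $\delta_{w,w'}$ whenever $|w'|\le|w|$. Thus $B$ is unitriangular and $\Phi$ is an isomorphism.

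Put $g=\Phi^{-1}(\chi)$. Then $t(g)=1$ and $hg=\chi(h)g$ for all $h\in R$. Conversely, the two conditions in the lemma force $\Phi(g)(\psi_{w^\vee})=\delta_{w,w_0}$, and so determine $g$. ∎

Explicitly, $g=\sum_{w\in\mathcal D}(B^{-1})_{w,w_0}\psi_wm$. By uniqueness, $g$ commutes with base change and is homogeneous in the graded case.

Let $R_{n_1+n_2}$ act on $M^D$ through the positions occupied by the belt in $T_0$. There is a homomorphism $Y\to M^D$ with $m\mapsto m$. Let $g_A$ be the image of $g$. It has weight $\mathbf d(G_A)$ and equals $m_{G_A}$ plus shorter terms. Define
$$S^D=M^D\Big/\sum_AR_ng_A,$$
where $A$ runs over the Garnir nodes. Write $\bar m_T=\psi_T\bar m$ for the image of $m_T$. By right exactness of tensor products, $S^D$ commutes with base change.

The next lemma is the usual straightening argument, as in [KMR, APS].

**Lemma 3.** *The space $F_j\bar m$ is spanned by the $\bar m_T$ with $T$ standard and $|T|\le j$. If $wT_0$ is not standard, then $\psi_w\bar m\in F_{|w|-1}\bar m$.*

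*Proof.* Let $T$ be row-standard but not standard. Then $T(r,s)>T(r+1,s)$ for some Garnir node $A=(r,s)$. Every entry in the upper row of its belt exceeds every entry in the lower row. By (T3), $w^T=uw^{G_A}$ with lengths adding. So $m_T\equiv\psi_ug_A$ modulo $F_{|T|-1}m$. Now use induction on length. ∎

**Lemma 4.** *Let $X$ be an $R_n$-module in which every vector of non-standard weight is zero. For each $v\in X$ of weight $\mathbf d(T_0)$, there is a homomorphism $S^D\to X$ with $\bar m\mapsto v$.*

*Proof.* Suppose that $r,r+1$ share a row of $T_0$. Their colours differ, so $\psi_rv$ has weight $s_r\mathbf d(T_0)$. This is non-standard by (T2), so $\psi_rv=0$. We obtain a map $M^D\to X$.

Passing from $\mathbf d(T_0)$ to $\mathbf d(G_A)$ replaces the factor $(b,\dots,c,a,\dots,b-1)$ by $(a,\dots,c)$. This changes the subword in the letters $b-1,b$. So $\mathbf d(G_A)$ is non-standard, and $g_A$ maps to zero. ∎

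## 4. Seminormal modules

In this section assume that $\Delta$ is a unit. For distinct $a,b\in J$, put $Q(a,b)=Q_{i_ai_b}(\xi_a,\xi_b)$ and
$$
\epsilon_{ab}=\begin{cases}(\xi_b-\xi_a)^{-1}&\text{if }i_a=i_b,\\0&\text{otherwise,}\end{cases}
\qquad
P_{ab}=\begin{cases}1&\text{if }a>b,\\ Q(a,b)-\epsilon_{ab}^2&\text{if }a<b.\end{cases}
$$
Then $\epsilon_{ba}=-\epsilon_{ab}$ and $P_{ab}P_{ba}=Q(a,b)-\epsilon_{ab}^2$. Admissibility gives $\epsilon_{a,a+1}=P_{a,a+1}=0$.

The following is the seminormal form of [HM, EM], verified here for arbitrary $Q$.

**Lemma 5.** *The free module $V^D$ with basis $\{v_T:T\in\operatorname{Std}(D)\}$ is an $R_n$-module in which $v_T$ has weight $\mathbf d(T)$ and*
$$\psi_rv_T=\epsilon_{ab}v_T+P_{ab}v_{s_rT}.\tag{1}$$
*Here $a,b$ are the diagonals of $r,r+1$ in $T$, and $v_{s_rT}=0$ if $s_rT$ is not standard. Moreover, for standard $T$,*
$$\psi_Tv_{T_0}\in v_T+\sum_{|T'|<|T|}k\,v_{T'}.\tag{2}$$

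*Proof.* The commutation and idempotent relations follow directly from (T1). The relations between $\psi_r$ and $x_r,x_{r+1}$ follow from $(\xi_b-\xi_a)\epsilon_{ab}=\delta_{i_a,i_b}$.

If $s_rT$ is standard, then $\psi_r^2v_T=(\epsilon_{ab}^2+P_{ab}P_{ba})v_T=Q(a,b)v_T$. Otherwise $|a-b|=1$, and both $\psi_rv_T$ and $Q(a,b)$ vanish.

For the braid relation, let $a,b,c$ be the diagonals of $r,r+1,r+2$. They are distinct by (T1). First apply (1) formally to all six orderings of $a,b,c$, discarding no terms. Put
$$\zeta=\epsilon_{ab}\epsilon_{bc}-\epsilon_{ac}(\epsilon_{ab}+\epsilon_{bc}).$$
Expanding gives
$$
\begin{aligned}
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)v_{abc}
={}&\epsilon_{ac}\bigl(Q(b,c)-Q(a,b)\bigr)v_{abc}\\
&+\zeta\bigl((\epsilon_{bc}-\epsilon_{ab})v_{abc}-P_{ab}v_{bac}+P_{bc}v_{acb}\bigr).
\end{aligned}
$$
If the three colours agree, then $\zeta=0$ by partial fractions. Otherwise each product in $\zeta$ vanishes. The remaining coefficient is $\delta_{i_a,i_c}\overline Q_{i_ai_b}(\xi_a,\xi_b,\xi_c)$, as required.

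The three nodes form a convex set. So an ordering gives a standard tableau exactly when each pair of consecutive diagonals keeps its original order. A term of the expansion that leaves the standard orderings and later returns must swap some pair $d,d+1$ in both directions. It therefore contains the factor $P_{d,d+1}=0$. Thus discarding non-standard orderings changes no coefficient of a standard ordering, and the braid relation holds in $V^D$.

Finally, follow a reduced expression from $T_0$ to a standard tableau $T$. By (T3), every intermediate tableau is standard, and each step inverts an incomparable pair. By (T1), each step has $a>b$, so $P_{ab}=1$. This proves (2). ∎

## 5. Every admissible labelling lifts to a regular one

**Proposition 6.** *Let $(i_a,\xi_a)_{a\in J}$ be admissible for polynomials $Q_{ij}$ over $k$. There exist a commutative ring $U$, polynomials $Q^U_{ij}$ as in Section 1, and a regular admissible labelling $(i_a,\xi^U_a)$ over $U$ that specialise to the given data under a homomorphism $U\to k$.*

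*Proof.* Let $J$ have $N$ elements and $l$ maximal intervals. Choose $d\ge N$ bounding the degree of every $Q_{ij}$ in each variable, and order $I$.

Let $\mathcal P$ be the polynomial ring over $\mathbb Z$ in variables $\xi_a$, for $a\in J$, and in the coefficients of generic polynomials $Q_{ij}$, for $i<j$, of degree at most $d$ in each variable. Let $M$ be the number of these coefficients. Put $Q_{ii}=0$ and $Q_{ji}(u,v)=Q_{ij}(v,u)$.

**Step 1: admissibility is given by $N-l$ equations.** For $a,a+1\in J$, put
$$
f_a=\begin{cases}
\overline Q_{i_{a-1}i_a}(\xi_{a-1},\xi_a,\xi_{a+1})&\text{if }a-1\in J\text{ and }i_{a-1}=i_{a+1},\\
Q_{i_ai_{a+1}}(\xi_a,\xi_{a+1})&\text{otherwise.}
\end{cases}
$$
In the first case,
$$Q_{i_ai_{a+1}}(\xi_a,\xi_{a+1})=Q_{i_{a-1}i_a}(\xi_{a-1},\xi_a)+(\xi_{a+1}-\xi_{a-1})f_a.$$
By induction along each interval, the $N-l$ equations $f_a=0$ are equivalent to admissibility. Put $U=\mathcal P/(f_a)_a$. The given data define a homomorphism $U\to k$. It remains to show that $\Delta$ is a non-zero-divisor in $U$.

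**Step 2: a dimension bound.** Let $\mathbb F$ be any algebraically closed field. Let $Z\subseteq\mathbb F^{N+M}$ be the common zero set of $\Delta$ and the $f_a$. We claim that
$$\dim Z\le M+l-1.\tag{3}$$

Partition $Z$ into finitely many locally closed pieces according to the equivalence relation
$$a\sim b\iff(i_a,\xi_a)=(i_b,\xi_b).$$
Since $\Delta=0$ on $Z$, some class has more than one element. Fix such a relation, and let $v$ be its number of classes. On this piece, $\xi$ varies in a set of dimension at most $v$.

Form a simple graph $\Gamma$ on the classes by joining $[a]$ to $[a+1]$ whenever $a,a+1\in J$. (Graphs on colour–eigenvalue pairs also occur in Webster's unfurling construction [W].) Let $f$ be the number of edges. The graph is the union of $l$ walks, so it has at most $l$ components. Hence $f\ge v-l$.

Fix $\xi$. Each edge of $\Gamma$ requires one $Q_{ij}$, with $i<j$, to vanish at one point. Different edges give different pairs consisting of a polynomial and a point.

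Suppose that $f=v-l$. Then $\Gamma$ is a forest with exactly $l$ components, so the $l$ walks lie in different trees. Since some class has more than one element, one of the walks revisits a vertex. A walk in a tree that revisits a vertex must backtrack, so $a-1\sim a+1$ for some $a$ in the interior of an interval. The equation $f_a=0$ then gives one further condition:
$$(\partial_uQ_{i_{a-1}i_a})(\xi_{a-1},\xi_a)=0.$$

In all cases we have found at least $v-l+1$ linear conditions on the $M$ coefficients. They are independent. Indeed, on one-variable polynomials of degree at most $d$, evaluation at up to $N$ distinct points and the derivative at one of them are independent functionals. This follows from the Chinese remainder theorem in every characteristic. Our conditions on each $Q_{ij}$ are distinct tensor products of such functionals.

The piece therefore has dimension at most $v+M-(v-l+1)$. This proves (3).

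**Step 3: conclusion.** Apply (3) over $\overline{\mathbb Q}$ and over every $\overline{\mathbb F}_p$. It follows that every prime of $\mathcal P$ containing $\Delta$ and all the $f_a$ has height at least $N-l+1$.

Suppose that $\Delta$ is a zero-divisor on $U$. Then it lies in an associated prime $\mathfrak p$ of the $\mathcal P$-module $U$, and is a zero-divisor on $U_{\mathfrak p}$.

In a Cohen–Macaulay local ring, $r$ elements of the maximal ideal that generate an ideal of height $r$ form a regular sequence [Ma, Theorem 17.4]. The $f_a$ together with $\Delta$ are $N-l+1$ elements, and they generate an ideal of that height in the regular local ring $\mathcal P_{\mathfrak p}$. So $\Delta$ is a non-zero-divisor on $U_{\mathfrak p}$, a contradiction. ∎

## 6. Proof of Theorem A

Statements (a), (b) and (c) are preserved by base change; for (b), this uses that the factors are free. By Proposition 6, we may therefore assume that the labelling is regular. Then $k$ embeds in $k'=k[\Delta^{-1}]$. Form $V^D$ over $k'$.

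**(a)** By Lemmas 1 and 4, there is a homomorphism $S^D\to V^D$ with $\bar m\mapsto v_{T_0}$. By (2), the images of the standard $\bar m_T$ are linearly independent over $k'$, and hence over $k$. These elements span $S^D$ by Lemma 3. So they form a basis, and $S^D$ embeds in $V^D$.

**(b)** Say that a standard tableau has *type* $E$ if its entries $1,\dots,p$ occupy $E$. Such tableaux correspond to pairs $(T',T'')\in\operatorname{Std}(E)\times\operatorname{Std}(D\setminus E)$. By (1), the restriction of $V^D$ is the direct sum of the submodules
$$V_E=\operatorname{span}\{v_T:T\text{ has type }E\}\cong V^E\otimes V^{D\setminus E}.$$

Let $T_E$ correspond to the pair of row-reading tableaux. Every inversion of $T_E$ is an inversion of every tableau of type $E$. By (T3), we may choose reduced expressions so that
$$\bar m_T=(\psi_{T'}\otimes\psi_{T''})\,\bar m_{T_E}.$$
Enumerate the ideals as $E_1,E_2,\dots$, with $|T_{E_j}|$ weakly increasing. Put $V_{\le j}=\bigoplus_{i\le j}V_{E_i}$.

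A standard tableau shorter than $T_{E_j}$ has type $E_i$ with $i<j$. So (2) gives $\bar m_{T_{E_j}}\in v_{T_{E_j}}+V_{\le j-1}$. Hence, for $T$ of type $E_j$, the vector $\bar m_T$ lies in $V_{\le j}$ and has $V_{E_j}$-component $\bar m_{T'}\otimes\bar m_{T''}$.

By (a), these components form a $k$-basis of $S^{E_j}\otimes S^{D\setminus E_j}\subseteq V_{E_j}$. Therefore $S^D\cap V_{\le j}$ is spanned by the $\bar m_T$ of types $E_1,\dots,E_j$. These submodules give the required filtration.

**(c)** Let $T_1$ number $D$ down successive columns. Its inversions are all the incomparable pairs, so it is the unique longest standard tableau. Its transpose is the row-reading tableau of $D'$. Let $t\in(S^D)^*$ be the coefficient of $\bar m_{T_1}$. It has weight $\mathbf d(T_1)$.

The dual basis, ordered by decreasing length, satisfies the hypothesis of Lemma 1. Negating diagonals identifies its weights with the standard weights of $D'$. So Lemma 4 gives a homomorphism $S^{D'}\to(S^D)^*$ sending the generator to $t$.

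For standard $T$, put $u_T=w^{T_1}(w^T)^{-1}$. By (T3), $|u_T|=|T_1|-|T|$. For standard $T'$ with $|T'|\le|T|$, Lemma 3 gives
$$t(\psi_{u_T}\bar m_{T'})=\delta_{T,T'}.$$
Thus $t$ generates $(S^D)^*$. A surjection between free modules of the same finite rank is an isomorphism.

**(d)** Apply Lemma 1 to $K\otimes X$, which contains $X$. Lemma 4 then gives a surjection $S^D\to X$. The two modules have the same rank, so the kernel is torsion. It is zero because $S^D$ is free. ∎

In the graded case, the specialised filtration in (b) is spanned by homogeneous basis vectors. The specialised isomorphisms in (b) and (c) send generators to homogeneous vectors. This proves the graded assertions in Section 1.

**Comparison with cell modules.** A content system of [EM] gives a regular admissible labelling of each multipartition. Consider their cellular basis built from the row-reading tableau. Its deformed cell modules are free, are generated by a vector of weight $\mathbf d(T_0)$, and have seminormal bases over the fraction field. By (d), they are the modules $S^D$ for the deformed polynomials, up to grading shift. By base change, the undeformed cell modules are also the corresponding $S^D$.

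## 7. Affine type $C$: proof of Theorem B

### The basis, character and branching statements

The labelling $(\bar a,0)$ is admissible. Indeed, $\overline{a-1}=\overline{a+1}$ only when $\ell\mid a$, and then $\overline Q_{\overline{a-1},\bar a}(u,v,u')=u+u'$.

Over a field, [APS, §3.1] constructs the Garnir element from an embedding $L[a,c]\hookrightarrow L[b,c]\circ L[a,b-1]$ with leading coefficient $1$. By the uniqueness in Lemma 2, their element is our $g_A$. By right exactness of induction, $S^D$ for a multipartition is the induction product of the modules of its components. So $S^D$, with $\bar m$ placed in degree $\deg T_0$, is their $S^\lambda$.

Over a domain, they use the lattice generated by $\bar m$ inside the module over the fraction field. By Theorem A(a), this is again $S^D$.

Theorem A(a) now gives the basis. By [APS, Proposition 3.10], which covers affine type, $\deg(\psi_Tm)=\deg T-\deg T_0$ for standard $T$, where $\deg m=0$. This gives the character formula.

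Theorem A(b) with $p=n-1$ gives the branching filtration. The factor for $E=\lambda\setminus A$ is generated in degree $\deg T_E$. By the recursive definition of degree, this is $d_A(\lambda)$ plus the degree of the row-reading tableau of $E$, as required.

### Bricks

It remains to compute $g\in Y=L[b,c]\circ L[a,b-1]$. We may work over $\mathbb Z$, and translate the belt so that diagonal $d$ has colour $\bar d$.

A *brick* is a set of $e$ consecutive nodes in one row of the belt whose first diagonal is congruent to $b$ modulo $e$. Every brick has colour word $\mathbf b=(\bar b,\dots,\overline{b+e-1})$. The lower row consists of a *head* of length less than $e$, followed by $\beta$ bricks. The upper row consists of $\alpha$ bricks, followed by a *tail* of length less than $e$. Put $h=\alpha+\beta$.

The tableau $T^A$ numbers the head, the upper bricks, the lower bricks and the tail, in that order. In a larger diagram it agrees with $T_0$ off the belt.

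Let $\Psi_j=\psi_w$, where $w$ is the fully commutative permutation exchanging the $j$-th and $(j+1)$-th blocks of brick entries. Put
$$\tau_j=1+(-1)^\ell\Psi_j,$$
and define $\tau_u$ by a reduced expression for $u$. As in [KMR] for type $A$, we will show that these operators give a symmetric group action.

All congruences below are modulo $e$. We use the following fact:
$$\bar d=\bar{d'}\ \text{ and }\ \overline{d+1}=\overline{d'+1}\quad\Longrightarrow\quad d\equiv d'.\tag{4}$$
Otherwise $d\equiv-d'$ and $d+1\equiv-d'-1$, which is impossible because $e\ge4$. Together with $\bar b\ne\overline{b-1}$, this shows that no proper nonempty prefix of $\mathbf b$ is also a suffix.

**Lemma 7.** *Put $\nu=(\bar a,\dots,\bar c)$. The row-standard tableaux of the belt with colour sequence $\nu$ are the $uT^A$. Here $u$ runs over the minimal left coset representatives of $\mathfrak S_\alpha\times\mathfrak S_\beta$ in $\mathfrak S_h$, acting on the blocks of brick entries. Moreover $|uT^A|=|T^A|+e^2|u|$.*

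*Proof.* Read such a tableau one entry at a time. Let $s\in[b,c+1]$ and $t\in[a,b]$ point to the next unread diagonals of the two rows. The next colour must be $\overline{s+t-b}$. Call a state *good* if $s\equiv b$ or $t\equiv b$. The initial and final states are good.

Suppose that a step leads from a good state to a bad one. Before this step, the pointers are congruent to $b$ and to some $d\not\equiv b$, and the former pointer advances. Hence $\bar d=\bar b$. The new state is not final, so the next colour $\overline{d+1}$ must equal $\bar d$ or $\overline{b+1}$. The first is impossible, and the second contradicts (4).

So all states are good. This means that the head is read first, each brick is read without interruption, and the tail is read last. Conversely, every such tableau has colour sequence $\nu$. The length formula follows by counting inversions. ∎

**Lemma 8.** *The vector $y=\psi_{T^A}m$ is killed by every $x_r$. It is killed by $\psi_r$ whenever $r,r+1$ share a row of $T^A$.*

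*Proof.* Lift the labelling of the belt to a regular one, using Proposition 6. By Lemma 7, no shorter basis vector has colour sequence $\nu$. So $y$ has weight exactly $\mathbf d(T^A)$.

If $r,r+1$ share a row, their colours differ, so $\psi_ry$ has weight $s_r\mathbf d(T^A)$. The diagonals of the belt are distinct, so this is not the diagonal sequence of a row-standard tableau. Lemma 1 gives $\psi_ry=0$. Now specialise to $\xi=0$. ∎

**Lemma 9.** *In $L[b,b+e-1]^{\circ h}$, the $\tau_j$ satisfy the Coxeter relations of $\mathfrak S_h$ on the span of all vectors $\tau_{j_1}\cdots\tau_{j_s}m$.*

*Proof.* Keep the polynomials $Q_{ij}$ unchanged, and put
$$
\xi_d(z)=\begin{cases}-z^2&\text{if }\ell\mid d,\\ \pm(-1)^jz&\text{if }d\equiv\pm j,\quad 0<j<\ell.\end{cases}
$$
Direct substitution shows that $(\bar d,\xi_d(z))$ is admissible.

Take a diagram of $h$ disconnected rows. Label its $i$-th row by $(\bar d,\xi_d(z_i))$ for $b\le d<b+e$. This labelling is regular over $\mathbb Z[z_1,\dots,z_h]$. There are no Garnir nodes, so the induced module equals $S^D$ and embeds in $V^D$. It suffices to prove the relations there and then set all $z_i=0$.

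For $\pi\in\mathfrak S_h$, let $v_\pi$ be the seminormal vector that reads the complete rows in the order $\pi(1),\dots,\pi(h)$. Thus $m=v_1$. We will prove that
$$\Psi_jv_\pi=v_{\pi s_j}-(-1)^\ell v_\pi.\tag{5}$$
Then $\tau_jv_\pi=(-1)^\ell v_{\pi s_j}$, which proves the lemma.

**Step 1: only two terms survive.** Let $Z_d$ and $W_d$ be the nodes of rows $\pi(j)$ and $\pi(j+1)$, and call their parameters $z$ and $w$. Number their positions $1,\dots,2e$. We use the reduced expression
$$\Psi_j=\Lambda_1\cdots\Lambda_{e-1}\Lambda_e\Lambda_{e-1}\cdots\Lambda_1,\qquad \Lambda_i=\psi_{e-i+1}\psi_{e-i+3}\cdots\psi_{e+i-1}.\tag{6}$$

Expand by (1). Each factor either swaps its two nodes or leaves them in place, and the latter requires equal colours. A factor gives zero if its two nodes are in the same row. Hence, in a surviving term, between any two successive layers $\Lambda_i$ the positions covered by the wider layer alternate between $Z$ and $W$.

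In the widening half, the two outermost of these positions are still untouched. So the pattern just before $\Lambda_i$ is $(ZW)^i$. This forces every factor in the first $e-1$ layers to swap. These layers swap exactly the pairs $(Z_d,W_{d'})$ with $d>d'$.

From $\Lambda_e$ onwards, the positions covered by a layer alternate both before and after it. So either all its factors swap or none does. By the idempotent relations, the colour sequence at a given stage is the same in all terms. The layer $\Lambda_i$ pairs the first $i$ colours of $\mathbf b$ with its last $i$ colours, in order. No proper prefix of $\mathbf b$ is a suffix, so only $\Lambda_e$ can fail to swap.

If $\Lambda_e$ does not swap, the remaining layers undo the first half. Therefore
$$\Psi_jv_\pi=\Theta\,v_{\pi s_j}+f(z,w)\,v_\pi,$$
where, writing nodes in place of their diagonals,
$$\Theta=\prod_{d,d'}P_{Z_dW_{d'}},\qquad f(z,w)=\prod_d\epsilon_{Z_dW_d}\prod_{d>d'}\bigl(Q(Z_d,W_{d'})-\epsilon_{Z_dW_{d'}}^2\bigr).$$

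**Step 2: the coefficients.** The nontrivial factors of $f$ are of three kinds.

*Equal colours.* Each of the colours $0,\ell$ contributes $(z^2-w^2)^{-1}$. Every other colour contributes
$$\frac1{w-z}\cdot\frac1{z-w}\cdot\frac{-1}{(z+w)^2}=(z^2-w^2)^{-2}.$$
The total is $(z^2-w^2)^{-2\ell}$.

*Indices that are consecutive modulo $e$.* Put $\phi_d=Q_{\overline{d+1},\bar d}(\xi_{d+1}(z),\xi_d(w))$. Then
$$\phi_0=\phi_\ell=z^2-w^2,\qquad \phi_{-1}=\phi_{\ell-1}=w^2-z^2,$$
and $\phi_i=\phi_{-i-1}=(-1)^{i+1}(z-w)$ for $1\le i\le\ell-2$. Each pair $\{d,d+1\}$ within the brick contributes $\phi_d$. For the pair $\{b,b+e-1\}$, the roles of $z$ and $w$ are reversed, so it contributes $-\phi_{b-1}$. The total is
$$-(z^2-w^2)^4(z-w)^{2\ell-4}.$$

*Other pairs with adjacent colours.* Modulo $e$, these are $\{i,-i-1\}$ and $\{-i,i+1\}$, for $1\le i\le\ell-2$. They contribute $(-1)^i(z+w)$ and $-(-1)^i(z+w)$, respectively. The total is $(-1)^\ell(z+w)^{2\ell-4}$.

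Multiplying the three totals gives $f(z,w)=-(-1)^\ell$.

If row $Z$ is above row $W$, then $\Theta=1$ by the definition of $P$. Otherwise
$$\Theta=\prod_{d,d'}\bigl(Q(Z_d,W_{d'})-\epsilon_{Z_dW_{d'}}^2\bigr)=f(z,w)f(w,z)=1.$$
This proves (5). ∎

### The Garnir formula

By Lemma 8, there is a homomorphism $L[b,b+e-1]^{\circ h}\to Y$ with $m\mapsto y$, where $R_{he}$ acts on $Y$ through the brick positions. By Lemma 9, the $\tau_j$ define an action of $\mathfrak S_h$ on the span of the vectors $\tau_{j_1}\cdots\tau_{j_s}y$. This span lies in $1_\nu Y$.

If $j\ne\alpha$, then bricks $j$ and $j+1$ of $T^A$ share a row. By Lemma 8, the rightmost factor in (6) kills $y$. Thus $\mathfrak S_\alpha\times\mathfrak S_\beta$ fixes $y$.

For a minimal coset representative $u$, the length formula in Lemma 7 gives
$$\tau_uy=(-1)^{\ell|u|}m_{uT^A}+\text{shorter terms}.\tag{7}$$
By Lemma 7, these vectors form a basis of $1_\nu Y$. So $1_\nu Y$ is the permutation module on $\mathfrak S_h/(\mathfrak S_\alpha\times\mathfrak S_\beta)$, with permutation basis $\{\tau_uy\}$.

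By Lemma 2, $g$ lies in $1_\nu Y$ and is killed by every $\psi_r$. It is therefore fixed by every $\tau_j$, and so is a scalar multiple of $\sum_u\tau_uy$. The longest $u$ has length $\alpha\beta$ and satisfies $uT^A=G_A$. Since $t(g)=1$, equation (7) shows that the scalar is $(-1)^{\ell\alpha\beta}$. This completes the proof of Theorem B. ∎
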